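\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\EK}{\mathcal{E}_K}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Sharp Stability of Circular Symmetry\\ for Relative $C$-Numerical Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

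\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a compact connected subgroup of $U(N)$. By a theorem of Dirr, Helmke, Kleinsteuber and Schulte-Herbr\"uggen, the $K$-orbit of a matrix $A$ is invariant under scalar rotations precisely if $[\Omega,A]=\ri A$ for some $\Omega$ in the Lie algebra of $K$. We turn this equivalence into a two-sided inequality. For all but finitely many angles $\varphi$, the distance from $A$ to the set of such matrices is comparable to the distance from $\e^{\ri\varphi}A$ to the orbit. The constant is explicit in the weights of $K$. For every system of weights it is optimal up to a factor at most $\pi/2$, and this factor tends to $1$ as the constant tends to $0$.

For a well-chosen angle the loss is of order $N^{3/2}$ for $U(N)$, equal to $n^{(1+o(1))n}$ for the local group of $n$ qubits, and at most exponential in $N$ for all semisimple groups. None of these orders can be improved. For $U(N)$ we also obtain a dimension-free estimate with the optimal exponent $1/4$. Finally, the circular-disc theorem is extended, in a stable form, to all semisimple and all irreducible groups.
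\end{abstract}

\section{Introduction}

A $C$-numerical range collects the values of a linear quality function on a unitary orbit. In quantum control the available unitaries often form a proper subgroup, for instance the local operations on a system of qubits or the stabiliser of a given operator \cite{SDHG}. The resulting ranges are easiest to handle when they have circular symmetry. The known criteria for this are exact equations. They give no information about a matrix whose ranges are only nearly symmetric.

To fix notation, let $K\subset U(N)$ be a compact connected subgroup with Lie algebra $\kk$. For $A,C\in\C^{N\times N}$, the $K$-orbit of $A$ and its \emph{relative $C$-numerical range} \cite{DHKS} are
\[
\OK(A):=\{UAU^\dagger\mid U\in K\},\qquad
W_K(C,A):=\{\tr(C^\dagger X)\mid X\in\OK(A)\}.
\]
The \emph{classical} range belongs to $K=U(N)$. The \emph{local} one belongs to the $n$-fold tensor product $SU_{\rm loc}(2^n):=SU(2)\otimes\dots\otimes SU(2)$. We call the elements of
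\[
\EK:=\{A\in\C^{N\times N}\mid [\Omega,A]=\ri A\ \text{for some }\Omega\in\kk\}
\]
\emph{circular}. Distances between matrices refer to the Frobenius norm $\|\cdot\|$, and we put
\[
\delta(A):=\dist(A,\EK),\qquad
\eps_\varphi(A):=\dist\big(\e^{\ri\varphi}A,\OK(A)\big).
\]
The main theorem of Dirr, Helmke, Kleinsteuber and Schulte-Herbr\"uggen \cite{DHKS} says that $\delta(A)=0$ if and only if $\eps_\varphi(A)=0$ for all $\varphi$.

Our aim is the sharp quantitative form of this theorem. We prove, for all $K$, $A$ and $\varphi$, that
\[
2\sin\Big(\frac{\gamma_K(\varphi)}{2}\Big)\,\delta(A)\;\le\;\eps_\varphi(A)\;\le\;2\,\delta(A).
\]
The number $\gamma_K(\varphi)$ is read off from the minimal linear relations among the weights of $K$, and it vanishes for only finitely many $\varphi$ modulo $2\pi$. No constant depending only on the weights and on $\varphi$ can exceed $\gamma_K(\varphi)$.

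Section~\ref{sec:2} begins with a summary of earlier work. The constant $\gamma_K$ is introduced in Subsection~\ref{sub:basic}, and the main result is proved in Subsection~\ref{sub:main}. Subsection~\ref{sub:disc} treats the question whether a symmetric range is a full disc. In Section~\ref{sec:3} we determine the true size of the constant for the classical and the local range. The questions which we could not settle are stated in Section~\ref{sec:4}.

\section{The Relative $C$-Numerical Range}\label{sec:2}

\subsection*{Circular Symmetry: A Short Survey}

The subject starts with the following theorem of Li and Tsing. Here and below, all discs are centred at the origin.

\begin{theorem}[\cite{LT}]\label{thm:LT}
For $K=U(N)$ the following statements are equivalent.
\begin{enumerate}
\item $\e^{\ri\varphi}A\in\OK(A)$ for all $\varphi\in\R$.
\item $A$ is unitarily similar to a block-shift matrix.
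\item $W_K(C,A)$ is a disc for all $C$.
\item $W_K(A,A)$ is a disc.
\end{enumerate}
\end{theorem}

For subgroups, block shifts have to be replaced by eigenvectors of $\ad_\Omega=[\Omega,\cdot\,]$. Since $\Omega$ can be rescaled, we normalise the eigenvalue to $\ri$.

\begin{theorem}[\cite{DHKS}]\label{thm:DHKS}
For every compact connected $K\subset U(N)$ the following statements are equivalent.
\begin{enumerate}
\item $\e^{\ri\varphi}A\in\OK(A)$ for all $\varphi$, or for one irrational multiple $\varphi$ of $2\pi$.
\item $W_K(C,A)$ is rotationally symmetric for all $C$, or for $C=A$.
\item $A\in\EK$.
\end{enumerate}
For $K=SU_{\rm loc}(2^n)$ they imply that every $W_K(C,A)$ is a disc.
\end{theorem}

A block-shift theorem for tuples of matrices was later obtained in \cite{EHKM}. Building on Gichev's work on common zeros of eigenfunctions \cite{Gi}, Luan and Tam \cite[Theorem~5.1]{LuT} proved a star-shapedness theorem for semisimple $K$. It yields discs for those circular $A$ which lie in a single eigenspace of the Casimir operator. As for stability, the \L ojasiewicz inequality provides a H\"older estimate, but it identifies neither the exponent nor the constant. We know of no explicit estimate in the literature, even for $U(N)$.

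\subsection{Basic Properties}\label{sub:basic}

Fix a torus algebra $\ft\subset\kk$, i.e.\ a maximal Abelian subalgebra. Every element of $\kk$ is $K$-conjugate to an element of $\ft$, and every element of $K$ to some $\e^H$ with $H\in\ft$, cf.\ \cite{BD}. There is an orthogonal decomposition
\[
\C^{N\times N}=\bigoplus_w V_w,\qquad
V_w:=\{X\mid [H,X]=\ri\,w(H)X\ \text{for all }H\in\ft\},
\]
where $w$ runs through finitely many real linear forms on $\ft$, the \emph{weights}. We write $A=\sum_wA_w$ accordingly.

The weights lie in a lattice. Hence every minimal linearly dependent set of weights carries a relation $\sum a_w w=0$ with non-zero integers $a_w$ whose greatest common divisor is $1$. It is unique up to sign. We call $a=(a_w)$ a \emph{circuit} and define its \emph{degree} and \emph{length} by
\[
m(a):=\sum_w a_w,\qquad \|a\|:=\Big(\sum_w a_w^2\Big)^{1/2}.
\]
With $|x|_{2\pi}:=\dist(x,2\pi\Z)$, let
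\begin{equation}\label{eq:gamma}
\gamma_K(\varphi):=\min\Big\{\frac{|m(a)\varphi|_{2\pi}}{\|a\|}\;\Big|\; a\text{ a circuit},\ m(a)\ne0\Big\}.
\end{equation}
The zero weight by itself gives a circuit of degree $1$, so $0\le\gamma_K(\varphi)\le\pi$. We shall compare this number with the best stability constant
\[
c_K(\varphi):=\inf\{\eps_\varphi(A)/\delta(A)\mid A\notin\EK\}.
\]
For $\Omega\in\kk$, let $P_\Omega$ be the orthogonal projection onto $\{X\mid[\Omega,X]=\ri X\}$.

\begin{lemma}\label{lem:basic}
The functions $\delta$ and $\eps_\varphi$ are constant on $K$-orbits, and:
\begin{enumerate}
\item $\EK$ is closed, and $\delta(A)=\min_{\Omega\in\kk}\|A-P_\Omega A\|$.
\item $\eps_\varphi(A)\le2\delta(A)$.
\item $\eps_\varphi(A)^2=2\|A\|^2-2\max\{\operatorname{Re}(\e^{-\ri\varphi}z)\mid z\in W_K(A,A)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance is clear. As $\Omega$ runs through $\ft$, only finitely many projections $P_\Omega$ occur, and $\EK$ is the union of the $K$-conjugates of their ranges. Compactness of $K$ gives (a). For $B=P_\Omega A$ we have $\e^{\varphi\Omega}B\e^{-\varphi\Omega}=\e^{\ri\varphi}B$, which gives (b). Part (c) follows by expanding $\|UAU^\dagger-\e^{\ri\varphi}A\|^2$.
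\end{proof}

The next example shows that $c_K$ admits no lower bound in terms of $N$ and $\varphi$ alone.

\begin{example}\label{ex:torus}
For an integer $t\ge1$ let $K:=\{\diag(1,\e^{\ri ts},\e^{\ri(t+1)s})\mid s\in\R\}$. Let $A$ have entries $1$ in positions $(2,1)$ and $(3,1)$ and zeros elsewhere. The equations $ts=1$ and $(t+1)s=1$ are incompatible, so $\delta(A)=1$. Taking $s=\varphi/t$ with $|\varphi|\le\pi$, we find $\eps_\varphi(A)\le\pi/t$.
\end{example}

Every long circuit has the same effect.

\begin{lemma}\label{lem:test}
Let $a$ be a circuit and suppose that $A_w=0$ for all weights outside it. Then
\[
\eps_\varphi(A)\le\frac{|m(a)\varphi|_{2\pi}}{\|a\|}\,\max_w\|A_w\|.
\]
\end{lemma}

\begin{proof}
All vectors in this proof are indexed by the weights of the circuit. As $\gcd(a_w)=1$, there are integers $k_w$ such that $\rho:=m(a)\varphi+2\pi\sum a_wk_w$ has modulus $|m(a)\varphi|_{2\pi}$. The vector with entries $\varphi+2\pi k_w-\rho a_w/\|a\|^2$ is orthogonal to $a$. Since $a$ spans the relations among these weights, this vector equals $(w(H))_w$ for some $H\in\ft$. Thus $\sum_w|\e^{\ri w(H)}-\e^{\ri\varphi}|^2\le\rho^2/\|a\|^2$, and conjugation by $\e^H$ proves the claim.
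\end{proof}

\subsection{A Sharp Quantitative Symmetry Theorem}\label{sub:main}

In general, the weights occurring in $A$ contain many overlapping circuits, and all those of non-zero degree have to be broken at once. Our main result says that the constant is nevertheless no worse than for a single circuit.

\begin{theorem}\label{thm:main}
Let $K$ be a compact connected subgroup of $U(N)$ and let $\varphi\in\R$.
\begin{enumerate}
\item For all $A\in\C^{N\times N}$,
\[
2\sin\Big(\frac{\gamma_K(\varphi)}{2}\Big)\dist(A,\EK)\;\le\;
\dist\big(\e^{\ri\varphi}A,\OK(A)\big)\;\le\;2\dist(A,\EK).
\]
\item If $K$ is a torus, then $2\sin(\gamma_K(\varphi)/2)\le c_K(\varphi)\le\gamma_K(\varphi)$.
\end{enumerate}
\end{theorem}

A group and its maximal torus have the same weights. So by (b), no estimate in terms of the weights can beat (a) by more than the factor $\gamma/(2\sin(\gamma/2))$, where $\gamma=\gamma_K(\varphi)$. This factor is at most $\pi/2$ and equals $1+O(\gamma^2)$.

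The proof rests on a rounding lemma. Its averaging over bases, together with the Cauchy--Binet formula, is borrowed from the theory of least squares, where it is known as volume sampling \cite{BT,DW}. We use it to estimate the total mass of the violated equations instead of their residual.

\begin{lemma}\label{lem:round}
Let $S$ be a set of weights, let $p_w>0$ and $y_w\in\R$ for $w\in S$, and let $\gamma>0$. Suppose that
\begin{equation}\label{eq:hyp}
\Big|\sum_w a_wy_w\Big|\ge\gamma\|a\|
\end{equation}
for every circuit $a$ in $S$ with $m(a)\neq0$. Then there exists $\Delta\in\ft$ with
\[
\sum_{w\in S,\ w(\Delta)\ne1}p_w\;\le\;\gamma^{-2}\sum_{w\in S}p_wy_w^2 .
\]
\end{lemma}

\begin{proof}
Let $r$ be the dimension of the span of $S$. In a basis of this span, the elements of $S$ are the rows of an $|S|\times r$ matrix $M$ of rank $r$. For $J\subset S$ let $M_J$ and $y_J$ consist of the rows indexed by $J$, and put $p_J:=\prod_{w\in J}p_w$. Let $Q:=\diag(p_w)$. Empty determinants are $1$. By the Cauchy--Binet formula,
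\[
Z:=\sum_{|J|=r}p_J(\det M_J)^2=\det(M^\top QM)>0.
\]
Whenever $\det M_J\ne0$, choose $\Delta_J\in\ft$ with $w(\Delta_J)=1$ for all $w\in J$.

For $D\subset S$ with $|D|=r+1$, define $a^D\in\R^D$ by
\[
\det[M_D,x]=\sum_{w\in D}a^D_wx_w\qquad(x\in\R^D).
\]
Then $a^D_w=\pm\det M_{D\setminus\{w\}}$ and $\sum_w a^D_ww=0$. If $a^D\ne0$, then $M_D$ has rank $r$. The relations in $D$ then form a line, so $a^D$ is a real multiple of a circuit. As \eqref{eq:hyp} is homogeneous, it holds for $a^D$ whenever $m(a^D)\ne0$.

Now let $\det M_J\ne0$, $w\in S\setminus J$ and $D=J\cup\{w\}$. Evaluating the relation $a^D$ at $\Delta_J$ gives
\[
0=m(a^D)+a^D_w\,\big(w(\Delta_J)-1\big),\qquad a^D_w\neq0 .
\]
Hence $w(\Delta_J)\ne1$ if and only if $m(a^D)\ne0$. Grouping the pairs $(J,w)$ according to $D$, we obtain
\begin{align*}
\sum_{\det M_J\neq0}p_J(\det M_J)^2\sum_{w(\Delta_J)\ne1}p_w
&=\sum_{m(a^D)\ne0}p_D\|a^D\|^2\\
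&\le\gamma^{-2}\sum_{|D|=r+1}p_D\big(\det[M_D,y_D]\big)^2\\
&=\gamma^{-2}\det\big([M,y]^\top Q\,[M,y]\big)
\;\le\;\gamma^{-2}Z\;y^\top Qy .
\end{align*}
The last line uses the Cauchy--Binet formula again, followed by Fischer's inequality for positive semidefinite matrices. After division by $Z$, the left-hand side is an average over $J$. So one of the $\Delta_J$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The upper bound is Lemma~\ref{lem:basic}(b). For the lower one we may assume $\gamma:=\gamma_K(\varphi)>0$, and we put $c:=2\sin(\gamma/2)$. Choose $U\in K$ with $\|UAU^\dagger-\e^{\ri\varphi}A\|=\eps_\varphi(A)$. Conjugating $A$ and $U$ simultaneously, we may assume $U=\e^H$ with $H\in\ft$. Let $p_w:=\|A_w\|^2$, and choose $y_w\in[-\pi,\pi]$ with $y_w\equiv w(H)-\varphi$ modulo $2\pi$. Then
\begin{equation}\label{eq:eps}
\eps_\varphi(A)^2=\sum_w4p_w\sin^2(y_w/2).
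\end{equation}
Every circuit satisfies $\sum a_wy_w\equiv-m(a)\varphi$ modulo $2\pi$. By \eqref{eq:gamma}, condition \eqref{eq:hyp} therefore holds whenever $m(a)\ne0$.

Apply Lemma~\ref{lem:round} to $S:=\{w\mid p_w>0,\ |y_w|\le\gamma\}$. The resulting $\Delta$ satisfies
\[
c^2\delta(A)^2\le c^2\|A-P_\Delta A\|^2=c^2\sum_{w(\Delta)\ne1}p_w
\le\sum_{w\in S}p_w\Big(\frac{c\,y_w}{\gamma}\Big)^2+\sum_{w\notin S}p_wc^2 .
\]
For $|y|\le\gamma$, concavity of the sine gives $c|y|/\gamma\le2\sin(|y|/2)$. For $\gamma<|y|\le\pi$, monotonicity gives $c\le2\sin(|y|/2)$. So by \eqref{eq:eps} the right-hand side is at most $\eps_\varphi(A)^2$.

\medskip\noindent
(b) Let $a$ attain the minimum in \eqref{eq:gamma}, and let $A$ be a sum of unit vectors $A_w\in V_w$, one for each weight of $a$. Since $m(a)\ne0$, these weights cannot all equal $1$ at an element of $\kk=\ft$. Thus $\delta(A)\ge1$, whereas $\eps_\varphi(A)\le\gamma_K(\varphi)$ by Lemma~\ref{lem:test}.
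\end{proof}

If $\varphi/2\pi$ is irrational, then $\gamma_K(\varphi)>0$. Hence the case $\eps_\varphi(A)=0$ recovers the implication (a)$\Rightarrow$(c) of Theorem~\ref{thm:DHKS}. Two other choices of the angle are useful: the limit $\varphi\to0$ and the golden angle $\varphi_*:=\pi(\sqrt5-1)$.

\begin{corollary}\label{cor:golden}
\begin{enumerate}
\item For all $A$ and all $\Omega\in\kk$,
\[
\delta(A)\le\max_{m(a)\ne0}\frac{\|a\|}{|m(a)|}\cdot\big\|[\Omega,A]-\ri A\big\| .
\]
\item If the entries of all circuits are bounded in modulus by $L$, then
\[
c_K(\varphi_*)\ge(\dim\ft+1)^{-3/2}L^{-2}.
\]
\item If $K$ is semisimple, then $c_K(\varphi_*)\ge N^{-3/2}\,9^{-N}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Bound $\eps_\varphi(A)$ by $\|\e^{\varphi\Omega}A\e^{-\varphi\Omega}-\e^{\ri\varphi}A\|$, divide by $\varphi$ and let $\varphi\downarrow0$.

\medskip\noindent
(b) The golden angle satisfies $|m\varphi_*|_{2\pi}\ge2\pi/(3|m|)$ for all integers $m\ne0$. A circuit has at most $\dim\ft+1$ entries, so $|m(a)|\,\|a\|\le(\dim\ft+1)^{3/2}L^2$. Now use $2\sin(\gamma/2)\ge2\gamma/\pi$.

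\medskip\noindent
(c) Decompose $\C^N$ into irreducible summands of dimensions $n_1,n_2,\dots$, and choose an adapted basis of weight vectors, with weights $\mu_1,\dots,\mu_N$. Then $\ft=\{\ri\diag(x)\mid x\in\mathfrak s\}$ for a subspace $\mathfrak s\subset\R^N$. The elements of $\mathfrak s$ satisfy two kinds of equations:
\begin{itemize}
\item $x_j-x_k=x_{j'}-x_{k'}$ whenever $\mu_j-\mu_k=\mu_{j'}-\mu_{k'}$ is a simple root;
\item the sum of the $x_j$ over each summand is zero.
\end{itemize}
These equations define $\mathfrak s$. Indeed, the simple roots are linearly independent. So, after subtracting an element of $\mathfrak s$, a solution has $x_j=x_k$ whenever $\mu_j-\mu_k$ is a simple root. Each weight of a summand is joined to the highest weight by such steps. Thus $x$ is constant on each summand, and hence zero.

The coefficient vectors of these equations have length at most $\sqrt6$ and $\sqrt{n_i}$, respectively. Select a basis of $\mathfrak s^\perp$ among them. Given a circuit of non-zero weights, represent each of its weights by a vector $e_j-e_k\in\R^N$. Together with the selected basis, these vectors satisfy exactly one linear relation up to scale. By Cramer's rule, its coefficients can be taken to be minors of order at most $N$. They restrict to a non-zero integer multiple of the circuit. Hadamard's inequality and $n_i\le(3/2)^{n_i}$ bound them by $6^{N/2}\prod_i\sqrt{n_i}\le3^N$. Since $\dim\ft\le N-1$, part (b) applies with $L=3^N$ and gives the claim.
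\end{proof}

In contrast to Example~\ref{ex:torus}, the bound in (c) does not depend on the group. Example~\ref{ex:exp} will show that its exponential decay is unavoidable. The finitely many angles with $\gamma_K(\varphi)=0$ are covered by the next observation.

\begin{proposition}
For every $\varphi$, one has $c_K(\varphi)>0$ if and only if all $A$ with $\e^{\ri\varphi}A\in\OK(A)$ are circular.
\end{proposition}

\begin{proof}
Necessity is clear. Call a set $S$ of weights solvable if some $H\in\ft$ has $\e^{\ri w(H)}=\e^{\ri\varphi}$ for all $w\in S$. The maximal torus is compact, so there is $\rho>0$ such that $\max_{w\in S}|\e^{\ri w(H)}-\e^{\ri\varphi}|\ge\rho$ for all $H$ and all unsolvable $S$. Take $A$ and $H$ as in \eqref{eq:eps}. The set $S:=\{w\mid|\e^{\ri w(H)}-\e^{\ri\varphi}|<\rho\}$ is solvable. Hence $B:=\sum_{w\in S}A_w$ is circular by hypothesis, and $\rho\|A-B\|\le\eps_\varphi(A)$.
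\end{proof}

\subsection{A Stable Circular-Disc Theorem}\label{sub:disc}

The ranges of a circular matrix are connected and rotationally symmetric, but they may have a hole. We say that $K$ has \emph{scalar centre} if the centre of $\kk$ consists of scalar matrices. This includes all semisimple groups and, by Schur's lemma, all irreducible ones. For such groups, parts (c) and (d) of Theorem~\ref{thm:LT} persist in a stable form.

\begin{theorem}\label{thm:disc}
Let $K$ have scalar centre and let $A\in\C^{N\times N}$.
\begin{enumerate}
\item For every $C$ there is $r\ge0$ such that
\[
\{z\mid |z|<r-\|C\|\delta(A)\}\subset W_K(C,A)\subset\{z\mid|z|\le r+\|C\|\delta(A)\}.
\]
In particular, all relative $C$-numerical ranges of a circular matrix are discs.
\item Let $\rho(A)\geq0$ be the radius of the largest open disc about the origin contained in $W_K(A,A)$. The outer radius of this range is $\|A\|^2$, and for all $\varphi$,
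\[
\sin^2\Big(\frac{\gamma_K(\varphi)}2\Big)\,\delta(A)^2\le\|A\|^2-\rho(A)\le2\,\delta(A)^2 .
\]
\end{enumerate}
\end{theorem}

We need the following lemma. It develops the winding-number argument of \cite{DHKS}, with Weyl's theorem in place of the explicit homotopy used there for $SU_{\rm loc}(2^n)$.

\begin{lemma}\label{lem:wind}
Let $K$ have scalar centre, let $\Omega\in\kk$ and $z_0\in\C$, and suppose that
\[
\big|\tr(C^\dagger\e^{t\Omega}A\e^{-t\Omega})-z_0\e^{\ri t}\big|\le\eta\qquad\text{for all }t\in\R.
\]
Then $W_K(C,A)$ contains every $z$ with $|z|<|z_0|-\eta$.
\end{lemma}

\begin{proof}
Subtracting a scalar matrix, we may assume $\Omega\in[\kk,\kk]$. By Weyl's theorem, the simply connected group with Lie algebra $[\kk,\kk]$ is compact \cite{BD}. If $z\notin W_K(C,A)$, then $U\mapsto\tr(C^\dagger UAU^\dagger)-z$ pulls back to a function without zeros on this group. It therefore has a continuous, and hence bounded, argument. Along the one-parameter subgroup of $\Omega$, however, a continuous argument differs from $t$ by a bounded amount. This is a contradiction.
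\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Write $\delta=\delta(A)$ and choose $B=P_\Omega A$ with $\|A-B\|=\delta$.

\medskip\noindent
(a) Let $r$ be the largest modulus in $W_K(C,B)$. The second inclusion follows from the Cauchy--Schwarz inequality. Replacing $C$ by a $K$-conjugate, we may assume that $z_0:=\tr(C^\dagger B)$ has modulus $r$. The first inclusion is then Lemma~\ref{lem:wind} with $\eta=\|C\|\delta$.

\medskip\noindent
(b) Conjugation by $\e^{t\Omega}$ commutes with $P_\Omega$. So Lemma~\ref{lem:wind} applies with $C=A$, $z_0=\|A\|^2-\delta^2$ and $\eta=\delta^2$, which gives the upper bound. The lower bound is trivial if $\rho(A)=0$, because $\delta\le\|A\|$. Otherwise Lemma~\ref{lem:basic}(c) gives $\eps_\varphi(A)^2\le2(\|A\|^2-\rho(A))$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

For a non-scalar centre, the occurrence of holes depends on $A$. It can be decided completely for stabilisers of matrices, which are unitarily conjugate to groups of the following form.

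\begin{proposition}
Let $K=\{\bigoplus_{j=1}^sU_j\otimes I_{m_j}\mid U_j\in U(n_j)\}$, and let $A=(A_{jk})$ be a circular matrix in the corresponding block form. Then all $W_K(C,A)$ are discs if and only if $A_{jk}=0$ whenever $n_j=n_k=1$.
\end{proposition}

\begin{proof}
The range is a disc precisely if $f(U):=\tr(C^\dagger UAU^\dagger)$ has a zero. If $n_j=n_k=1$ and $A_{jk}\ne0$, let $C$ consist of this block alone. Then $|f|$ is a positive constant.

Conversely, suppose that $f$ has no zero. Let $\nu_j$ be its winding number on the loop $U_j=zI$, $|z|=1$, with the other factors equal to the identity. This loop is $n_j$ times a generator of $\pi_1(U(n_j))$, so $n_j$ divides $\nu_j$. Moreover $\nu\ne0$. Otherwise $f$ would have a continuous argument on $K$, contradicting $f(\e^{t\Omega})=\e^{\ri t}f(I)$ for $[\Omega,A]=\ri A$.

For $b\in\Z^s$, the restriction of $f$ to the loop $(U_j)_j=(z^{b_j}I)_j$ is the Laurent polynomial
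\[
\sum_{j,k}\tr(C_{jk}^\dagger A_{jk})\,z^{b_j-b_k}.
\]
Its winding number $b\cdot\nu$ lies between its smallest and its largest exponent. Taking $b\in\{0,1\}^s$, we see that every subsum of the $\nu_j$ lies in $\{-1,0,1\}$ and that the total sum is $0$. Hence $\nu=e_j-e_k$ for some $j\ne k$, and $n_j=n_k=1$. For $b=\nu$ the winding number is $2$, which forces $A_{jk}\ne0$.
\end{proof}

For arbitrary $K$, no criterion of this algebraic kind exists.

\begin{example}
Let $\Gamma$ be the representation of $SU(2)$ on $\mathrm{Sym}^2\C^2\oplus\mathrm{Sym}^4\C^2\cong\C^8$, and let
\[
K:=\{z\oplus\Gamma(g)\mid |z|=1,\ g\in SU(2)\}\subset U(9),\qquad
A_v:=\begin{bmatrix}0&0\\v&0\end{bmatrix},\quad v\in\C^8 .
\]
Every $A_v$ is circular. All its ranges are discs if and only if $f_{u,v}(g):=u^\dagger\Gamma(g)v$ has a zero for each unit vector $u$.

First let $v$ be the sum of the two vectors of weight zero. For suitable $u$, the function $f_{u,v}$ is a multiple of $x+\frac{\ri}{2}(3x^2-1)$, a combination of the Legendre polynomials in $x=|g_{11}|^2-|g_{21}|^2$. It has no zero, and the same holds for all nearby $v$.

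Now let $v$ be the sum of the two highest weight vectors. Then $f_{u,v}=q_2+q_4$, with binary forms of degrees $2$ and $4$, not both zero, evaluated at the first column of $g$. Counting their zeros with multiplicity shows that $|q_2|\ne|q_4|$ at some unit vector $\xi\in\C^2$. On the loop $\e^{\ri t}\xi$, the function $f_{u,v}$ has winding number $2$ or $4$. This persists under small changes of $(u,v)$, and it forces a zero because $SU(2)$ is simply connected. By compactness of the unit sphere, all $v$ near the given one produce only discs.

Thus both the disc property and its negation hold on non-empty open subsets of a linear space of circular matrices. Neither can be characterised by the vanishing or non-vanishing of finitely many polynomials.
\end{example}

\section{The Classical and the Local $C$-Numerical Range}\label{sec:3}

A non-Abelian group has more circular matrices than its maximal torus, so Theorem~\ref{thm:main}(b) does not apply to it. We now show that the order of our bound is still correct in the two principal cases.

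\subsection{The Full Unitary Group}

For $K=U(N)$, the number $\delta(A)$ is the distance from $A$ to the matrices which are unitarily similar to a block shift. Put $\omega_N(\varphi):=\min_{1\le q\le N}|q\varphi|_{2\pi}$.

\begin{theorem}\label{thm:UN}
Let $K=U(N)$.
\begin{enumerate}
\item There is an absolute constant $\kappa$ such that, for all $N$ and $\varphi$,
\[
2\sin\frac{\omega_N(\varphi)}{2\sqrt N}\;\le\; c_K(\varphi)\;\le\;\kappa\,\frac{\omega_N(\varphi)}{\sqrt N}.
\]
\item For $\varphi=2\pi/(N+1)$,
\[
c_K(\varphi)=\frac{2\pi}{(N+1)\sqrt N}\,\big(1+O(N^{-3})\big),
\]
and no angle gives a larger order than $N^{-3/2}$.
\item For all $N$ and $A$,
\[
\delta(A)\le\sqrt{3/2}\;\|A\|^{3/4}\,\eps_{\varphi_*}(A)^{1/4}.
\]
For no fixed angle does such a dimension-free estimate hold with an exponent larger than $1/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The non-zero weights $x_j-x_k$ are the arcs of the complete directed graph on $N$ vertices. Apart from the zero weight, the circuits are the cycles of this graph, with orientation disregarded, and their entries are $\pm1$. Thus $\|a\|\le\sqrt N$ and $|m(a)|\le N$. Theorem~\ref{thm:main} gives the lower bound.

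For the upper bound, let $q$ attain the minimum in $\omega_N(\varphi)$. If $q\ge N-3$, put $n:=q$. Otherwise choose $n\in\{N-1,N\}$ of the same parity as $q$. In both cases $n\ge N/4$. Let $k:=(n+q)/2$ and, with indices modulo $n$,
\[
F_0:=\sum_{j=1}^k e_{j+1}e_j^\dagger,\qquad
G_0:=\sum_{j=k+1}^n e_je_{j+1}^\dagger,\qquad A:=F_0+2G_0\in\C^{N\times N}.
\]
The weights occurring in $A$ form a circuit of degree $q$ and length $\sqrt n$. By Lemma~\ref{lem:test}, $\eps_\varphi(A)\le4\omega_N(\varphi)/\sqrt N$. It remains to bound $\delta(A)$ below by an absolute constant.

We first express $F_0$ as a fixed polynomial in $A$ and $A^\dagger$. If $n=q$, put $F(X):=X$. Otherwise $k\ge3$ and $n-k\ge2$. The spectra of $A^\dagger A$ and $AA^\dagger$ then lie in $\{0,1,4,5\}$. Their eigenspaces for the eigenvalue $1$ are spanned by $e_2,\dots,e_{k-1}$ and by $e_3,\dots,e_k$, respectively. Fix a polynomial $\ell$ with $\ell(1)=1$ and $\ell(0)=\ell(4)=\ell(5)=0$, and put
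\begin{align*}
\Pi(X)&:=\ell(X^\dagger X)+\ell(XX^\dagger)-\ell(X^\dagger X)\,\ell(XX^\dagger),\\
F(X)&:=\Pi(X)X+X\Pi(X)-\Pi(X)X\Pi(X).
\end{align*}
Then $\Pi(\e^{\ri\theta}A)$ is the projection onto the span of $e_2,\dots,e_k$. In either case $F(\e^{\ri\theta}A)=\e^{\ri\theta}F_0$. Now let $G(X):=(X-F(X))/2$ and
\[
\Phi(X):=F(X)+G(X)^\dagger+I-F(X)^\dagger F(X)-G(X)G(X)^\dagger .
\]
The matrix $\Phi(\e^{\ri\theta}A)$ is the direct sum of $I_{N-n}$ and a cyclic shift with $k$ entries $\e^{\ri\theta}$ and $n-k$ entries $\e^{-\ri\theta}$. So it is unitary, with determinant $\pm\e^{\ri q\theta}$.

Only two polynomials $\Phi$ occur, and $A$ has operator norm at most $\sqrt5$. Hence there is an absolute $\eta>0$ such that $\Phi(\e^{\ri\theta}B)$ is invertible for all $\theta$ whenever $\|B-A\|\le\eta$. By continuity, $\theta\mapsto\det\Phi(\e^{\ri\theta}B)$ has winding number $q\ne0$ for all these $B$. For a circular $B$ this function is constant. Therefore $\delta(A)\ge\eta$.

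\medskip\noindent
(b) Circular matrices have a rotationally symmetric spectrum and are thus nilpotent. The cyclic shift $S_N$ is unitary, so its distance to the singular matrices is $1$. Together with Lemma~\ref{lem:test}, this gives
\begin{equation}\label{eq:shift}
\delta(S_N)\ge1,\qquad\eps_\varphi(S_N)\le|N\varphi|_{2\pi}/\sqrt N .
\end{equation}
For $\varphi=2\pi/(N+1)$ we have $\omega_N(\varphi)=|N\varphi|_{2\pi}=\varphi$. So \eqref{eq:shift} matches the lower bound in (a) to the stated accuracy. For every angle, the pigeonhole principle gives $\omega_N(\varphi)\le2\pi/(N+1)$, which proves the last claim.

\medskip\noindent
(c) We use the random threshold familiar from Cheeger's inequality, followed by a cut as in Rokhlin's lemma. Let $\|A\|=1$ and $\eps:=\eps_{\varphi_*}(A)$. By Theorem~\ref{thm:main} we may assume $0<\eps\le2$. We may also assume that the optimal unitary is $\diag(\e^{\ri x_j})$. With $y_{jk}:=|x_j-x_k-\varphi_*|_{2\pi}$, the Cauchy--Schwarz inequality and \eqref{eq:eps} give
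\[
\sum_{j,k}|A_{jk}|^2y_{jk}\le\pi\eps/2 .
\]
Choose a Fibonacci number $q$ with $2\le q\sqrt\eps\le4$, and an integer $p$ coprime to $q$ with $|\varphi_*-2\pi p/q|\le2\pi/q^2$. Let $s\in[0,1)$ and $v\in\Z/q\Z$ be uniformly distributed and independent. Put $u_j:=\lfloor qx_j/2\pi+s\rfloor$, and define $l_j\in\{0,\dots,q-1\}$ by $pl_j\equiv u_j+v$ modulo $q$.

The congruence $u_j-u_k\equiv p$ modulo $q$ fails with probability at most $qy_{jk}/2\pi+1/q$. If it holds, then $l_j-l_k=1$ unless $l_k=q-1$, and the latter has probability $1/q$. For $\Omega:=\ri\diag(l_j)$ we obtain
\[
\delta(A)^2\le\mathbb E\,\|A-P_\Omega A\|^2\le\frac{q\eps}{4}+\frac2q\le\frac32\sqrt\eps .
\]
Finally, for any $\varphi$, Dirichlet's theorem yields infinitely many $N$ with $|N\varphi|_{2\pi}\le2\pi/N$. By \eqref{eq:shift}, the normalised matrix $S_N/\sqrt N$ then has $\delta\ge N^{-1/2}$ and $\eps_\varphi\le2\pi N^{-2}$. This rules out every exponent above $1/4$.
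\end{proof}

\subsection{The Group of Local Actions}

For $n$ qubits the optimal constant decays faster than any power of the dimension $2^n$.

\begin{theorem}\label{thm:loc}
Let $K=SU_{\rm loc}(2^n)$. Then
\[
(n+1)^{-3/2}\,n^{-n}\;\le\; c_K(\varphi_*)\;\le\;\sup_\varphi c_K(\varphi)\;\le\; n^{-(1-o(1))n}.
\]
\end{theorem}

For the proof we identify $\ft$ with $\R^n$, letting $x_l$ act by $\frac{\ri}{2}\diag(x_l,-x_l)$ on the $l$-th factor. Put
\[
\sigma_1:=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad
\sigma_{-1}:=\sigma_1^\dagger,\qquad\sigma_0:=I_2/\sqrt2 .
\]
The weights are the forms $x\mapsto w\cdot x$ with $w\in\{0,\pm1\}^n$, and $E_w:=\sigma_{w_1}\otimes\dots\otimes\sigma_{w_n}$ is a unit vector of weight $w$. The next lemma shows that, for suitable matrices, little is gained by leaving the torus.

\begin{lemma}\label{lem:loc}
Let the elements of $S\subset\{0,\pm1\}^n$ have pairwise distinct supports. Suppose that the equations $w\cdot x=1$, $w\in S$, have no common real solution. Then $A:=\sum_{w\in S}E_w$ satisfies $\delta(A)^2\ge1/3$.
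\end{lemma}

\begin{proof}
Suppose that $\|A-P_\Omega A\|^2<1/3$, where $\Omega$ has the components $\Omega_1,\dots,\Omega_n\in\mathfrak{su}(2)$. Since the supports are distinct, the $E_w$ lie in mutually orthogonal $K$-invariant subspaces. These are preserved by $P_\Omega$, so $\|P_\Omega E_w\|^2>2/3$ for each $w\in S$.

Let $\xi_1,\dots,\xi_n$ be independent random variables, where $\xi_l$ has the spectral distribution of the Hermitian operator $-\ri\ad_{\Omega_l}$ in the unit vector $\sigma_1$. The distributions in $\sigma_{-1}$ and $\sigma_0$ are those of $-\xi_l$ and $0$. Hence
\[
\mathbb P(w\cdot\xi=1)=\|P_\Omega E_w\|^2>2/3 .
\]
By Lemma~\ref{lem:atom}, each $\xi_l$ with $w_l\ne0$ takes some value $x_l$ with probability above $2/3$, and $w\cdot x=1$. The value $x_l$ is unique and so does not depend on $w$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
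By Cramer's rule and Hadamard's inequality, the entries of a circuit are at most $n^{n/2}$ in modulus. The lower bound is therefore Corollary~\ref{cor:golden}(b).

For the upper bound we imitate Example~\ref{ex:torus}. Let $n$ be large, let $\beta=n^{(1/2-o(1))n}$ be as in Lemma~\ref{lem:system}, and put $Q:=\lfloor\beta/3\rfloor$. Given $\varphi$, Dirichlet's theorem provides integers $1\le m\le Q$ and $g$ with
\[
m\varphi=2\pi g+\rho,\qquad|\rho|\le2\pi/Q .
\]
Choose $t\equiv1$ modulo $m$ with $Q<t\le2Q$. Take the forms $\mathcal L$ and the variables $z,z'$ of Lemma~\ref{lem:system} for the pair $(t,t+m)$, and let $x_0$ be one further variable. We regard all these variables as coordinates of $\R^n$. Let $S$ consist of the weights
\begin{equation}\label{eq:S}
x_0,\qquad x_0+\ell\quad(\ell\in\mathcal L),\qquad z,\qquad z' .
\end{equation}
Their supports are distinct. If all of them were equal to $1$, then $ts=(t+m)s=1$ for some $s$, which is impossible. So $A:=\sum_{w\in S}E_w$ has $\delta(A)^2\ge1/3$ by Lemma~\ref{lem:loc}.

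Since $m$ and $t$ are coprime, there is an integer $h$ with $hm\equiv-g$ modulo $t$. Put $s:=(\varphi+2\pi h)/t$ and $x_0:=\varphi$, and take a common zero of $\mathcal L$ with $(z,z')=(ts,(t+m)s)$. Modulo $2\pi$, all weights in \eqref{eq:S} are then equal to $\varphi$, except for the last one, which equals $\varphi+\rho/t$. Hence
\[
\eps_\varphi(A)\le|\rho|/t\le2\pi/Q^2=n^{-(1-o(1))n},
\]
uniformly in $\varphi$.
\end{proof}

The same construction shows that Corollary~\ref{cor:golden}(c) has the right form.

\begin{example}\label{ex:exp}
In \eqref{eq:S}, let $\mathcal L$ consist of the forms $y_j-\bar y_j$ and $y_{j+1}-y_j-\bar y_j$ for $0\le j<k$, where $y_j,\bar y_j$ are independent real variables. Replace the last two weights by $y_k$ and $y_k+y_0$. The weights cannot all equal $1$, since this would give $y_0=0$ and $2^ky_0=1$.

Take one copy of $SU(2)$ for each variable. Let $K$ be the image of their product in the representation $\bigoplus_{w\in S}\bigotimes_{w_l\ne0}\C^2$, which has dimension $N=24k+8$. Let $A:=\bigoplus_{w\in S}\bigotimes_{w_l\ne0}\sigma_{w_l}$. The proof of Lemma~\ref{lem:loc} applies to the diagonal blocks and gives $\delta(A)^2\ge1/3$. For $|\varphi|\le\pi$, the choice $x_0=\varphi$, $y_j=\bar y_j=2^{j-k}\varphi$ gives $\eps_\varphi(A)\le\pi2^{-k}$. So $K$ is semisimple and $c_K(\varphi)$ is exponentially small in $N$ for every $\varphi$.
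\end{example}

Finally, Theorem~\ref{thm:UN}(c) has no local analogue, whatever modulus of continuity is allowed.

\begin{example}
Let $K=SU_{\rm loc}(2^n)$ and
\[
A:=\Big(\frac{\sigma_0+\sigma_1}{\sqrt2}\Big)^{\otimes n}=2^{-n/2}\sum_{w\in\{0,1\}^n}E_w ,
\]
so that $\|A\|=1$. For $|\varphi|\le\pi$ take $x_l=2\varphi/n$. The variance of the binomial distribution gives $\eps_\varphi(A)\le\pi/\sqrt n$. On the other hand, for every $\Omega$ the spectral distribution of $-\ri\ad_{\Omega_l}$ in $(\sigma_0+\sigma_1)/\sqrt2$ has mass at least $1/2$ at $0$. By Lemma~\ref{lem:atom}, $\|P_\Omega A\|^2\le2/3$. Hence $\delta(A)^2\ge1/3$ for all $n$.
\end{example}

\section{Conclusions}\label{sec:4}

We have shown that the Lie-theoretic criterion for circular symmetry is Lipschitz stable for every compact connected group. A single rotation suffices, and the constant is governed by the circuits of the weight system. For groups with scalar centre, the same distance controls how far the relative $C$-numerical ranges are from being discs. The classical and the local range share the exact theory but differ in their stability: only the former admits a dimension-free estimate.

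Two questions remain open. First, our constant is essentially optimal for each weight system, but for an individual non-Abelian group we have proved matching upper bounds only in the cases of Section~\ref{sec:3}. Second, the upper bounds in Theorems~\ref{thm:UN} and~\ref{thm:loc} concern one prescribed angle. If all angles are used, the best $\kappa_N$ in the inequality $\delta(A)\le\kappa_N\max_\varphi\eps_\varphi(A)$ for $U(N)$ lies between $\sqrt N/\pi$ and $(1+o(1))N^{3/2}/2\pi$, by \eqref{eq:shift} and Theorem~\ref{thm:UN}(b). We have not determined its order. The difficulty is that the optimal unitaries for different angles need not commute.

\appendix
\section{Two Technical Lemmas}

\begin{lemma}\label{lem:atom}
Let $\eta_1,\dots,\eta_n$ be independent real random variables with finitely many values, and suppose that $\mathbb P(\sum_l\eta_l=b)>2/3$. Then there are numbers $b_l$ with $\mathbb P(\eta_l=b_l)>2/3$, and $b=\sum_lb_l$.
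\end{lemma}

\begin{proof}
By induction it suffices to treat $n=2$. Conditioning on one variable shows that the other has a value of probability above $2/3$. Call these values $b_1$ and $b_2$. Then $\mathbb P(\eta_1+\eta_2=b_1+b_2)>4/9>1/3$, so $b=b_1+b_2$.
\end{proof}

The second lemma uses a theorem of Alon and V\~u \cite{AV}: the largest modulus of an entry of $M^{-1}$, over all invertible $k\times k$ matrices $M$ with entries in $\{0,1\}$, is $k^{(1/2+o(1))k}$.

\begin{lemma}\label{lem:system}
For large $n$ there is $\beta=n^{(1/2-o(1))n}$ with the following property. For all integers $1\le t,t'\le\beta$ there is a set $\mathcal L$ of linear forms in at most $n-1$ variables, two of which are called $z$ and $z'$, such that:
\begin{enumerate}
\item the coefficients lie in $\{0,\pm1\}$, and the supports are non-empty and pairwise distinct;
\item on the common real zeros of $\mathcal L$, the pair $(z,z')$ takes exactly the values $(ts,t's)$, $s\in\R$.
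\end{enumerate}
\end{lemma}

\begin{proof}
Put $L:=\lfloor\log_2(k+1)\rfloor$, and let $k$ be maximal with $k+1+4(L+1)\le n-1$. Then $k=n-O(\log n)$. Choose an extremal matrix $M$ in the theorem of Alon and V\~u. Let $\beta$ be the largest modulus of an entry of $M^{-1}$, attained in column $i$.

The rows $R_1,\dots,R_k$ of $R:=[M,-e_i]$ have distinct non-empty supports. The kernel of $R$ is spanned by $(M^{-1}e_i,1)$. Its primitive integer generator $v$ is an integer multiple of this vector, so $\|v\|\ge\beta$. Since $v$ is primitive, $u\cdot v=t$ has a solution $u\in\Z^{k+1}$. Write
\[
u=\frac{t\,v}{\|v\|^2}+\sum_{j=1}^kc_jR_j,\qquad c_j\in\R .
\]
Subtracting integer multiples of the rows, we may assume $0\le c_j<1$. The entries of $u$ are then at most $k+1$ in modulus. Hence $u=\sum_{j=0}^L2^ju^{(j)}$ with $u^{(j)}\in\{0,\pm1\}^{k+1}$.

Take variables $\xi\in\R^{k+1}$ and $y_j,\bar y_j$ for $0\le j\le L$. Consider the $k$ forms $R_1\cdot\xi,\dots,R_k\cdot\xi$, together with
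\[
y_j-\bar y_j,\qquad y_j-y_{j+1}-\bar y_{j+1}-u^{(j)}\cdot\xi\qquad(0\le j\le L),
\]
where the terms with index $L+1$ are omitted. Their common zeros are parametrised by $\xi=sv$, $s\in\R$, and on them $z:=y_0=u\cdot\xi=ts$. Repeat the construction for $t'$, with the same $\xi$ and new auxiliary variables, to obtain $z'$. The resulting forms satisfy (a) and (b).
\end{proof}

\end{document}
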